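# A Short Algebraic Proof of the Odd-Covering Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The odd-covering criterion of Allamigeon, Id-Sahra and Strub is a parity test which guarantees that a family of cones, possibly overlapping or of low dimension, covers $\mathbb{R}^d$. It underlies their method for certifying the vertex set of a polytope. Its published proofs are topological, and it is admitted without proof in their Rocq development.

We prove the criterion in full from one lemma on a linear system with $d+2$ unknowns. The proof perturbs nothing, treats degenerate cones like all others, and works over any ordered field. The same lemma shows that the certificates miss no edge of the polytope.

## 1 Introduction

A list of points of a polytope contains all the vertices exactly when every linear function attains its maximum on the list. Checking the output of a vertex enumeration algorithm is therefore a covering problem: the cones of objective vectors attached to the listed points must fill the space. Allamigeon, Id-Sahra and Strub [1] solve this problem with their *odd-covering criterion*. Suppose that pointed cones are indexed by the facets of a simplicial complex in which each ridge lies in an even number of facets. If one generic vector belongs to an odd number of cones, then so does every generic vector.

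The criterion is cheap to check because it asks nothing about the ranks of the cones or the way they meet. This freedom also accounts for most of the length of its proof. The argument in [1, Appendix B] perturbs the given vector, follows a transversal path, and analyzes each point where the path meets a wall. It rests on five lemmas, one of them devoted to cones of low dimension. A second proof in [1] uses local homology and excision.

**Contribution.** We prove the criterion (Theorem 2) by a rank count and a ratio test. Instead of comparing two generic vectors with each other, we compare each of them with an auxiliary vector $w$ that avoids finitely many subspaces. For each facet, the comparison is a linear system whose nonnegative solutions, if there are any, form a segment. We count the two ends of this segment and sum over the facets.

We also derive from this argument the certification theorems of [1] for vertex sets and for the completeness of the edge list (Theorems 5 and 6). All the theorems are due to [1]; only the proofs are our contribution.

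**Related Work.** Counting the ends of segments modulo $2$ is the classical way to prove that intersection numbers are invariant, and we claim no novelty for it. Under general position, our Lemma 3 is a conical form of a known fact: among the simplices spanned by $d+2$ points of $\mathbb{R}^d$, zero or two contain the origin. See Fulek, Gärtner, Kupavskii, Valtr and Wagner [4, Lemma 11] and Matoušek and Wagner [7, §3.2]. The same fact is the pivot step of Scarf [8]. Djaljapayan [3, Lemma 2.3] recently used such a count, on the nonnegative part of an affine line, for a different problem. For cones with independent generators, related covering statements appear in the theory of triangulations [2, Corollary 4.5.20] and of multi-fans [5].

The vectors in the criterion are not in general position, and two remedies are known. One is to perturb all the vectors. One must then prove that membership and non-membership in every cone survive the perturbation, which takes a separation argument. The other is to treat degenerate simplices as a separate case. Ivanov [6, §10] does so for rectilinear chains, and [1] does so for cones, with a ratio test which is a precursor of ours. Our proof needs neither remedy. We observe that the support of every nonnegative solution of the system spans $\mathbb{R}^d$, whatever the rank of the cone. Moreover, $w$ need not be close to anything, so no continuity argument is required.

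**Outline.** Section 2 fixes the notation. Section 3 presents the criterion and the lemma behind it, and Section 4 applies them to certificates. Appendix A contains the complete proof of the criterion. Appendix B contains the proofs for Section 4.

**Use of AI.** This paper was written by an AI system. Its proofs have not been checked in a proof assistant.

## 2 Cones and Polyhedra

Throughout, $d\ge 1$ and $[n]=\{1,\dots,n\}$. We write $[u,w]$ for the segment between two vectors, and $\mathbf 1[\cdot]$ for the truth value, $0$ or $1$, of a statement.

Fix nonzero vectors $a_1,\dots,a_n\in\mathbb{R}^d$. For $\eta\subset[n]$, let $a_\eta$ be the cone of nonnegative combinations of the $a_i$ with $i\in\eta$, so that $a_\varnothing=\{0\}$. Its *dimension* is the rank of these vectors. It is *pointed* if $a_\eta\cap(-a_\eta)=\{0\}$.

A *polyhedron* is a set $P=\{x:\langle a_i,x\rangle\le b_i \text{ for all } i\in[n]\}$. For $x\in P$, we set $I(x)=\{i:\langle a_i,x\rangle=b_i\}$. A *face* of $P$ is the set of maximizers of a linear function over $P$. *Vertices* and *edges* are the faces of dimension $0$ and $1$.

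We call a vector $w$ *free from* a finite family $X$ if every subfamily of $X$ whose span contains $w$ spans $\mathbb{R}^d$. Such a vector is also free from each subfamily of $X$.

**Lemma 1.** *For every finite family $X$, there is a vector free from $X$. It can be chosen in any nonempty open box.*

The second assertion is needed only in Section 4.2.

## 3 Odd-Covering Criterion

### 3.1 Overview: the Role of the Auxiliary Vector

Suppose that we want to compare the cones containing $u$ with the cones containing $z^\star$. The segment $[u,z^\star]$ may pass through a face of low dimension, or slide along a wall, and then its crossings cannot be counted naively. A detour through a vector $w$ free from all the data avoids both problems.

We do not look at the intersection of $[u,w]$ with a cone, but at the coefficients that express its points in terms of the generators. If the segment pierces a cone of dimension $d-1$ with $d$ generators, the intersection is a single point, yet the coefficients still range over a segment. This is why one argument covers all cones.

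### 3.2 The Statement

Let $\mathsf K$ be a pure $(d-1)$-dimensional abstract simplicial complex over $[n]$. In other words, $\mathsf K$ consists of some $d$-element subsets of $[n]$, its *facets*, together with all their subsets. Its members with $d-1$ elements are its *ridges*. As in [1], a vector $u$ is *$d$-generic* if every cone $a_\eta$ with $\eta\in\mathsf K$ that contains $u$ has dimension $d$. We write $m(u)$ for the number of facets $\sigma$ such that $u\in a_\sigma$.

**Theorem 2** (odd-covering criterion [1, §3.2]). *Let $\mathsf K$ and the nonzero vectors $a_1,\dots,a_n$ be as above. Assume that:*

1. *the number of facets containing any given ridge is even;*
2. *$m(z^\star)$ is odd for some $d$-generic vector $z^\star$;*
3. *the cone $a_\sigma$ is pointed for each facet $\sigma$.*

*Then $m(u)$ is odd for all $d$-generic vectors $u$.*

The theorem follows from a statement about a single facet.

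**Lemma 3.** *Let $\sigma$ be a facet such that $a_\sigma$ is pointed. Let $u$ be $d$-generic, and let $w$ be free from $(a_1,\dots,a_n,u)$. Then*

$$
\mathbf 1[u\in a_\sigma]+\mathbf 1[w\in a_\sigma]+\#\{i\in\sigma : a_{\sigma\setminus\{i\}}\text{ meets }[u,w]\}\ \in\ \{0,2\}. \tag{1}
$$

**Example.** Take $d=2$, $\sigma=\{1,2\}$, $a_1=(1,0)$, $u=(1,-1)$ and $w=(1,1)$. If $a_2=(0,1)$, the segment enters $a_\sigma$ and stays there, and (1) reads $0+1+1$. If $a_2=(2,0)$, the cone is a halfline pierced by the segment, and (1) reads $0+0+2$.

When (1) is summed over all facets, each ridge is counted an even number of times. Hence $m(u)\equiv m(w)\pmod 2$, and likewise $m(z^\star)\equiv m(w)\pmod 2$. The details are in Appendix A.

**Remark.** Appendix A uses only linear algebra and comparisons of finitely many scalars. It therefore applies verbatim over any ordered field, for instance $\mathbb{Q}$.

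The covering property follows without any density argument.

**Corollary 4.** *Under the hypotheses of Theorem 2, every vector of $\mathbb{R}^d$ lies in $a_\sigma$ for some facet $\sigma$.*

## 4 The Certification Method

We recall the certificates of [1, §4] for the polyhedron $P$, keeping their labels for the tests.

### 4.1 Vertex-Set Completeness

A certificate provides:

- a finite set $V\subset\mathbb{R}^d$, a family $F$ of $d$-element subsets of $[n]$, and a map $\phi:F\to V$;
- an undirected graph $G$ on $F$;
- a member $\sigma^\star$ of $F$ and vectors $f_j\in\mathbb{R}^d$ for $j\in\sigma^\star$;
- a vector $h_\sigma$ for each $\sigma\ne\sigma^\star$ with $\phi(\sigma)=\phi(\sigma^\star)$, given as a nonnegative combination of the $f_j$ whose coefficients are not all zero.

The tests establish the following properties.

- **T1.** $V\subset P$. (This test also validates the sets $I(v)$ for $v\in V$.)
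- **T2.** $\sigma\subset I(\phi(\sigma))$ for each $\sigma\in F$.
- **T3.** Each $\sigma\in F$ has degree at most $d$ in $G$. For each $i\in\sigma$, some neighbor of $\sigma$ other than $\sigma$ contains $\sigma\setminus\{i\}$.
- **T4.** For $i,j\in\sigma^\star$, the product $\langle a_i,f_j\rangle$ is positive if $i=j$ and zero if $i\neq j$.
- **T5.** $\langle a_i,h_\sigma\rangle\le 0$ whenever $h_\sigma$ is provided and $i\in\sigma$.

**Theorem 5** ([1, §4.1]). *If $P$ is full-dimensional and T1–T5 hold, then $P$ is the convex hull of $\phi(F)$. In particular, $P$ is a polytope whose vertices all belong to $V$.*

### 4.2 Vertex Set and Vertex-Edge Graph

One more test shows that $V$ has no superfluous point.

- **T6.** Each $v\in V$ comes with indices $i_1,\dots,i_d\in I(v)$ and points $y_1,\dots,y_d\in V$ such that $i_k\notin I(y_k)$ for all $k$, and $i_k\in I(y_j)$ for all $j<k$.

Let $\phi(G)$ be the graph in which two distinct points of $\phi(F)$ are adjacent when they are the images of adjacent members of $F$.

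**Theorem 6** ([1, §4.2]). *If T1–T6 hold, then $P$ is a full-dimensional polytope with vertex set $V=\phi(F)$, and every edge of $P$ joins two points adjacent in $\phi(G)$.*

The assertion about edges comes from summing (1) over the facets mapped to a single vertex. It replaces the analysis of generic paths through facets of normal cones in [1, Appendix C]. The reverse inclusion of edge sets is obtained in [1] from a further test by an elementary argument, which we do not revisit.

## 5 Conclusion and Future Work

The odd-covering criterion reduces to counting the coordinates that vanish on a segment, and the same count gives the completeness of the certified graph. These are the two steps whose topological proofs were left unformalized in [1]. The natural next step is to transcribe the present proofs into Rocq.

## References

[1] X. Allamigeon, Y. Id-Sahra and P.-Y. Strub. Formally certifying the vertex set of a polyhedron faster than informal enumeration. arXiv:2610.11913, 2026.

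[2] J. A. De Loera, J. Rambau and F. Santos. *Triangulations: Structures for Algorithms and Applications*. Springer, 2010.

[3] V. Djaljapayan. Antipodal paths: a short proof by counting intersections. arXiv:2611.16243, 2026.

[4] R. Fulek, B. Gärtner, A. Kupavskii, P. Valtr and U. Wagner. The crossing Tverberg theorem. *Proc. SoCG*, 2019. arXiv:1812.04911.

[5] A. Hattori and M. Masuda. Theory of multi-fans. *Osaka J. Math.* 40 (2003), 1–68.

[6] N. V. Ivanov. Scarf's theorems, simplices, and oriented matroids. arXiv:2207.10832, 2022.

[7] J. Matoušek and U. Wagner. On Gromov's method of selecting heavily covered points. *Discrete Comput. Geom.* 52 (2014), 1–33. arXiv:1102.3515.

[8] H. E. Scarf. The core of an $N$ person game. *Econometrica* 35 (1967), 50–69.

## A Odd-Covering Criterion: Proofs

**Proof of Lemma 1.** The subfamilies of $X$ span finitely many proper subspaces, and each lies in the kernel of a nonzero linear form. The product of these forms is a nonzero polynomial, so it does not vanish identically on a product of infinite sets. Any point where it is nonzero is free from $X$. ∎

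**Proof of Lemma 3.** Let $\Delta$ be the set of nonnegative solutions of the following system in the $d+2$ unknowns $(\lambda_i)_{i\in\sigma}$, $s$, $t$:

$$
\sum_{i\in\sigma}\lambda_i a_i = s\,u+t\,w,\qquad s+t=1. \tag{2}
$$

The coordinate $t$ vanishes somewhere on $\Delta$ if and only if $u\in a_\sigma$. Similarly, $s$ does so if and only if $w\in a_\sigma$, and $\lambda_i$ does so if and only if $a_{\sigma\setminus\{i\}}$ meets $[u,w]$. Thus (1) counts the coordinates that vanish somewhere on $\Delta$. We may assume $\Delta\neq\varnothing$, since otherwise the count is $0$.

*Rank count.* At any point of $\Delta$, those of the vectors $a_i,u,w$ that have a nonzero coefficient in (2) span $\mathbb{R}^d$:

- if $t>0$, then $w$ is a combination of the others, and $w$ is free;
- if $t=0$, then $u\in a_\eta$ for $\eta=\{i\in\sigma:\lambda_i>0\}\in\mathsf K$, and $u$ is $d$-generic.

These vectors are also linearly dependent by (2), so there are at least $d+1$ of them. Hence **no point of $\Delta$ has two zero coordinates**. Moreover, the first equation of (2) has rank $d$. Its solutions form a plane, in which $s+t=1$ cuts out a line. Write this line as $\{x+\theta y:\theta\in\mathbb{R}\}$, with $x\in\Delta$ and $y\ne0$.

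*Ratio test.* The vector $y$ has a negative entry. Otherwise its $s$- and $t$-entries, whose sum is $0$, would both vanish. We would get $\sum_{i\in\sigma}y_ia_i=0$ with nonnegative coefficients, not all zero. Then some $-a_i\neq 0$ would lie in $a_\sigma$, contradicting pointedness. The same argument for $-y$ shows that $y$ has a positive entry.

Consequently $\Delta=\{x+\theta y:\alpha\le\theta\le\beta\}$, where

$$
\alpha=\max_{y_j>0}\,(-x_j/y_j),\qquad \beta=\min_{y_j<0}\,(-x_j/y_j).
$$

A coordinate with $y_j>0$ vanishes at $\theta=\alpha$, and a coordinate with $y_j<0$, hence a different one, vanishes at $\theta=\beta$. As no point of $\Delta$ has two zero coordinates, every other coordinate is positive at both ends, and therefore on all of $\Delta$. The count is $2$. ∎

**Proof of Theorem 2.** Let $u$ be $d$-generic, and choose $w$ free from $(a_1,\dots,a_n,u,z^\star)$. By Condition 3, Lemma 3 applies to every facet. Summing (1) over the facets gives

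$$
m(u)+m(w)+\sum_{\substack{\tau\text{ ridge}\\ a_\tau\cap[u,w]\neq\varnothing}}\#\{\sigma\text{ facet}:\tau\subset\sigma\}\ \equiv\ 0\pmod 2 .
$$

Each term of the last sum is even by Condition 1, so $m(u)\equiv m(w)$. The same computation with $z^\star$ in place of $u$ gives $m(z^\star)\equiv m(w)$. Hence $m(u)$ is odd by Condition 2. ∎

**Proof of Corollary 4.** A vector $u$ with $m(u)=0$ lies in no cone $a_\eta$ with $\eta\in\mathsf K$. It is thus $d$-generic, which contradicts Theorem 2. ∎

## B Certification Method: Extra Statements and Proofs

Here $\mathsf K$ is the complex whose facets are the members of $F$. The two lemmas below, the verification of the hypotheses of Theorem 2, and the use of T6 follow [1]. We include them to keep the paper self-contained.

**Lemma 7.** *Let $v\in P$, $\eta\subset I(v)$ and $c=\sum_{i\in\eta}\lambda_ia_i$ with all $\lambda_i\ge0$. Then $v$ maximizes $\langle c,\cdot\rangle$ over $P$. If all $\lambda_i$ are positive and $\dim a_\eta=d$, it is the only maximizer.*

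**Proof.** For $x\in P$, we have $\langle c,v-x\rangle=\sum_{i\in\eta}\lambda_i(b_i-\langle a_i,x\rangle)\ge0$. Under the additional hypotheses, equality forces $v-x$ to be orthogonal to a spanning family. ∎

**Lemma 8.** *Under T3, for each ridge $\tau$, the graph $G$ induces a perfect matching on the facets containing $\tau$.*

**Proof.** Let $\sigma$ be such a facet. A facet other than $\sigma$ contains at most one of the $d$ ridges of $\sigma$, since any two of them have union $\sigma$. The $d$ neighbors supplied by T3 are therefore distinct. By the degree bound, they are all the neighbors of $\sigma$, and exactly one of them contains $\tau$. ∎

**Proof of Theorem 5.** We check the hypotheses of Theorem 2. Condition 1 follows from Lemma 8.

For Condition 3, take an interior point $x^\circ$ of $P$. For $\sigma\in F$ and $i\in\sigma$, we have $\langle a_i,\phi(\sigma)-x^\circ\rangle=b_i-\langle a_i,x^\circ\rangle>0$. Hence $a_\sigma$ is pointed.

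For Condition 2, set $z^\star=\sum_{i\in\sigma^\star}a_i$. By T4, the $a_i$ with $i\in\sigma^\star$ form a basis, so $\phi(\sigma^\star)$ is the only maximizer of $\langle z^\star,\cdot\rangle$ over $P$ by Lemma 7. If $z^\star\in a_\sigma$ for a facet $\sigma$, the same lemma gives $\phi(\sigma)=\phi(\sigma^\star)$. If moreover $\sigma\ne\sigma^\star$, then T5 gives $\langle z^\star,h_\sigma\rangle\le0$, whereas T4 gives $\langle z^\star,h_\sigma\rangle>0$. So $\sigma^\star$ is the only facet whose cone contains $z^\star$. By uniqueness of coordinates in a basis, $z^\star\notin a_\eta$ for $\eta\subsetneq\sigma^\star$. Thus $z^\star$ is $d$-generic and $m(z^\star)=1$.

By Corollary 4 and Lemma 7, every linear function attains its maximum over $P$ at a point of $\phi(F)$. So $\phi(F)$ contains every vertex, and no point of $P$ can be strictly separated from the convex hull of $\phi(F)$. This hull is therefore $P$. ∎

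**Proof of Theorem 6.** Let $v\in V$. By T6, the matrix $(\langle a_{i_k},v-y_j\rangle)_{k,j}$ is triangular with a positive diagonal. Hence both $(a_{i_k})_k$ and $(v-y_j)_j$ are bases. The first fact makes $v$ a vertex by Lemma 7, and the second makes $P$ full-dimensional. Theorem 5 now shows that $P$ is a polytope with vertex set $V=\phi(F)$. Its proof also shows that the hypotheses of Theorem 2 hold.

Let $[v,v']$ be an edge of $P$, and consider the open convex set

$$
W=\{c:\ \langle c,x\rangle<\min(\langle c,v\rangle,\langle c,v'\rangle)\ \text{ for all }x\in V\setminus\{v,v'\}\}.
$$

It contains any vector $c_0$ whose set of maximizers is the edge, and $\langle c_0,v-v'\rangle=0$. Hence the two open sets $W_\pm=\{c\in W:\pm\langle c,v-v'\rangle>0\}$ are nonempty. By Lemma 1, choose $u\in W_+$ free from $(a_1,\dots,a_n)$, which makes $u$ a $d$-generic vector. Then choose $w\in W_-$ free from $(a_1,\dots,a_n,u)$.

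By Lemma 7, if $a_\sigma$ meets $W$ then $\phi(\sigma)\in\{v,v'\}$. Moreover, $u\in a_\sigma$ implies $\phi(\sigma)=v$, and $w\in a_\sigma$ implies $\phi(\sigma)=v'$. Summing (1) over $\sigma\in\phi^{-1}(v)$ therefore gives

$$
m(u)+\sum_{\substack{\tau\text{ ridge}\\ a_\tau\cap[u,w]\neq\varnothing}}\#\{\sigma\in\phi^{-1}(v):\tau\subset\sigma\}\ \equiv\ 0\pmod 2 .
$$

By Theorem 2, $m(u)$ is odd. So some ridge $\tau$, whose cone meets $[u,w]$, lies in an odd number of members of $\phi^{-1}(v)$. The matching of Lemma 8 must pair one of them, say $\sigma$, with a facet $\sigma'\supset\tau$ such that $\phi(\sigma')\ne v$. The cone $a_{\sigma'}$ contains $a_\tau$, so it meets $[u,w]\subset W$, and hence $\phi(\sigma')=v'$. Since $\sigma$ and $\sigma'$ are adjacent in $G$, the points $v$ and $v'$ are adjacent in $\phi(G)$. ∎
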